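\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\HH}{\mathbb H^N}
\newcommand{\so}{\mathfrak{so}(N,1)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Almost maximal volume entropy on Alexandrov spaces]{A short proof of quantitative maximal volume entropy rigidity on Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Chen's theorem that a compact $N$-dimensional Alexandrov space with curvature $\geq -1$, bounded diameter and volume entropy close to $N-1$ is Gromov-Hausdorff close to a hyperbolic manifold. The curvature bound is used only through Toponogov comparison. The proof needs no Laplacian, no splitting theorem and no Margulis lemma.
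\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact $N$-dimensional Alexandrov space with universal cover $\tilde X$. Its volume entropy is
$$h(X)=\lim_{R\to\infty}\frac{\ln \vol(B_R(q))}{R},\qquad q\in\tilde X,$$
where $\vol$ is the $N$-dimensional Hausdorff measure (cf. \cite{Ma}). If the curvature is $\geq -1$, then $h(X)\leq N-1$.

For closed manifolds with $\operatorname{Ric}\geq-(N-1)$, Ledrappier-Wang \cite{LW} proved that $h=N-1$ only in the hyperbolic case (see also Liu \cite{Liu}), and Chen-Rong-Xu \cite{CRX} proved the corresponding stability theorem under a diameter bound. The equality case was extended to Alexandrov spaces by Jiang \cite{Ji} and to $\mathsf{RCD}$-spaces in \cite{CDNPSW}. In this note we give a new proof of the stability theorem for Alexandrov spaces, which is due to L.~Chen \cite[Theorem 1.1]{Ch}.

\begin{Thm}\label{main}
For $N\geq 2$ and $D>0$ there is $\epsilon(N,D)>0$ with the following property. Let $0<\epsilon<\epsilon(N,D)$, and let $X$ be a compact $N$-dimensional Alexandrov space with curvature $\geq -1$ such that
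$$h(X)\geq N-1-\epsilon,\qquad \diam(X)\leq D.$$
Then $d_{GH}(X,M)\leq\Psi(\epsilon|N,D)$ for some closed hyperbolic $N$-manifold $M$, where $\Psi(\epsilon|N,D)\to0$ as $\epsilon\to 0$.
\end{Thm}

The proof in \cite{Ch} and the later one by Chen-Xu \cite{CX} both follow \cite{CRX}. They take a sequence $X_i$ with $h(X_i)\to N-1$ and use the warped product theorem of \cite{CDNPSW} to show that $\tilde X_i\to\mathbb H^k$ for some $k\leq N$. They then need a generalized Margulis lemma (\cite{XY} and \cite{BGT} respectively), the Fukaya-Yamaguchi structure theory \cite{FY} and a continuity theorem for entropy to see that $k=N$ and that the limit $G$ of the deck groups is discrete. Those methods also give results for $\mathsf{RCD}$-spaces, which we do not treat.

We keep the outline of \cite{CRX}, but use none of these tools, nor the equality case. The only geometric input is the classical distance non-decreasing map from an Alexandrov space to the model space (Lemma \ref{model}). There are two steps.

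First, we choose the base point in $\tilde X_i$ to maximize a Poincar\'e series. By comparison, the directions of the distant orbit points then define a limit measure on $S^{N-1}$ whose Poisson integral is at most $1$ along the rays to its support. Since the Poisson kernel is positive definite, this measure is uniform and the comparison is an equality in the limit. This gives $\tilde X_i\to\HH$ at once, in the right dimension (Section 4.1).

Second, small deck transformations, divided by the size of the smallest one, converge to Killing fields (Section 3). These form a discrete $G$-invariant subgroup of $\so$, which forces $G$ to be discrete. A midpoint argument shows that $G$ acts freely (Section 4.2).

Several ingredients are borrowed. The weighted Poincar\'e series is a variant of Patterson's \cite{Pa}. It was applied to maximal entropy in \cite{LW}, and \cite{BMZ} applies a maximum principle to the total mass of the resulting measures. The positivity in Lemma \ref{energy} goes back to Schoenberg \cite{Sc}. Working with a smallest group element is a standard device in Bieberbach-type arguments such as \cite{Gr}. The proof of Proposition \ref{discrete} includes the easy cocompact case of Borel's density argument \cite{Bo}. Rescaling by the least displacement to prove freeness comes from \cite[Theorem 2.1]{CRX}.

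\section{Preliminaries}

Throughout, $n=N-1\geq1$, geodesics are minimizing and have unit speed, and Alexandrov spaces are complete.

\subsection{Hyperbolic space}
Let $\langle\, ,\rangle$ be the form of signature $(-,+,\dots,+)$ on $\mathbb R\times\mathbb R^N$. We realize $\HH$ as the hyperboloid of points
$$E(t,u)=(\cosh t,\,u\sinh t),\qquad t\geq0,\ u\in S^n,$$
with origin $o=E(0,u)$. Then $\cosh d(x,y)=-\langle x,y\rangle$, the form is positive definite on $T_x\HH=x^\perp$, and isometries are linear. The Lie algebra $\so$ of $\Isom(\HH)$ consists of the linear maps that are skew for $\langle\, ,\rangle$. It is a simple real Lie algebra.

The Busemann function of $\theta\in S^n$ is
\begin{equation}\label{bus}
b_\theta(z)=\lim_{s\to\infty}\big(d(z,E(s,\theta))-s\big)=\ln\big(\cosh t-(u\cdot\theta)\sinh t\big),\qquad z=E(t,u).
\end{equation}
The limit is uniform in $\theta$ and in bounded $z$. If $\sigma$ is the uniform probability measure on $S^n$, then
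\begin{equation}\label{poisson}
\int_{S^n}e^{-nb_\theta(z)}\,d\sigma(\theta)=1,\qquad d(z,z')=\max_{\theta}\big(b_\theta(z)-b_\theta(z')\big).
\end{equation}
The first identity is the normalization of the Poisson kernel. In the second, the maximum is attained at the endpoint of the ray from $z$ through $z'$.

\subsection{Model points in Alexandrov spaces}
We use the following basic facts from \cite{BGP} and \cite[Chapter 10]{BBI}. A $k$-dimensional Alexandrov space is proper and geodesic. For $k\geq2$, its spaces of directions are $(k-1)$-dimensional Alexandrov spaces with curvature $\geq1$ and diameter $\leq\pi$; when $k=2$, they are circles of length $\leq 2\pi$ or segments of length $\leq\pi$. Toponogov's hinge comparison holds: the endpoints of two geodesics with a common origin are no farther apart than for the hinge with the same lengths and angle in the model plane. Finally, if $X$ is a compact Alexandrov space, then $\tilde X$ has the same dimension and curvature bound, and the deck group acts on it isometrically, freely and properly discontinuously.

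The next lemma is classical (see \cite[\S10.6]{BBI}).

\begin{Lem}\label{model}
Let $Y$ be an $N$-dimensional Alexandrov space with curvature $\geq-1$, and let $p\in Y$. One can assign a vector $u(c)\in S^n$ to each geodesic $c$ starting at $p$ so that
$$d\big(c(s),c'(t)\big)\leq d\big(E(s,u(c)),E(t,u(c'))\big).$$
\end{Lem}

\begin{proof}
We first show that a $k$-dimensional space of directions $\Sigma$ has a distance non-decreasing map to $S^k$. This is clear for $k=1$. For $k>1$, fix $\xi\in\Sigma$ and take such a map $\phi:\Sigma_\xi\to S^{k-1}$ by induction. For $\zeta\in\Sigma$, choose a geodesic $c$ from $\xi$ to $\zeta$, and send $\zeta$ to the point at distance $d(\xi,\zeta)$ from the north pole in the direction $\phi(\dot c(0))$. This map does not decrease distances, by hinge comparison and because the third side of a model hinge increases with the angle.

Now take such a map $\phi:\Sigma_p\to S^n$, put $u(c)=\phi(\dot c(0))$, and apply hinge comparison in $Y$.
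\end{proof}

We call $E(t,u(c))$ a \emph{model point} of $c(t)$, based at $p$. Every point of $Y$ has one. If $z,z'$ are model points of $x,x'$, then
\begin{equation}\label{cmp}
d(p,x)=d(o,z),\qquad d(x,x')\leq d(z,z').
\end{equation}

\subsection{Gromov-Hausdorff convergence}
To avoid repeated passage to subsequences, we fix a non-principal ultrafilter on $\mathbb N$. All limits in $i$ are taken along it, so every sequence in a compact metric space converges. ``For most $i$'' means for a set of indices in the ultrafilter. Boundedness and $O(\cdot)$ are understood to hold for most $i$.

A sequence $x_i\in (Y_i,p_i)$ is bounded if $d(p_i,x_i)$ is. We write $(Y_i,p_i)\to(\HH,o)$ if the ultralimit is $(\HH,o)$. This means that each bounded sequence $x_i$ is assigned a point $x\in\HH$, written $x_i\to x$, so that $p_i\to o$, every point of $\HH$ occurs, and $d(x_i,y_i)\to d(x,y)$ whenever $x_i\to x$ and $y_i\to y$.

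In this situation, if $\gamma_i\in\Isom(Y_i)$ and $\gamma_ip_i$ is bounded, there is a unique $g\in\Isom(\HH)$ such that $\gamma_ix_i\to gx$ whenever $x_i\to x$. We write $\gamma_i\to g$. These limits respect products and inverses.

\section{Small isometries of spaces converging to hyperbolic space}

In this section the $Y_i$ are $N$-dimensional Alexandrov spaces with curvature $\geq-1$, and $(Y_i,p_i)\to(\HH,o)$. We fix a \emph{scale}, that is, a sequence of positive numbers $r_i\to0$. Our first lemma is a first variation formula at this scale.

\begin{Lem}\label{var}
Let $x_i\to x$ and $d(x_i,y_i)=O(r_i)$. There is a unique vector $v=[x_i,y_i]\in T_x\HH$ such that
\begin{equation}\label{fv}
\frac{\cosh d(a_i,y_i)-\cosh d(a_i,x_i)}{r_i}\to-\langle a,v\rangle\qquad\text{whenever } a_i\to a.
\end{equation}
Its length is $|v|=\lim d(x_i,y_i)/r_i$.
\end{Lem}

\begin{proof}
Model points based at $x_i$, moved by an isometry taking $o$ to $x$, give distance non-decreasing maps $f_i:Y_i\to\HH$ with $d(x,f_i(\cdot))=d(x_i,\cdot)$. For each $a\in\HH$ choose one sequence $a_i\to a$, and put $f(a)=\lim f_i(a_i)$. Then $f$ is distance non-decreasing and maps each closed ball about $x$ into itself. A distance non-decreasing self-map of a compact metric space is a surjective isometry \cite[\S1.6]{BBI}. So $f$ is an isometry of $\HH$ fixing $x$, and after replacing $f_i$ by $f^{-1}f_i$ we may assume that $f$ is the identity.

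Now $f_i(a_i')\to a$ for \emph{every} sequence $a_i'\to a$. Indeed, let $b=\lim f_i(a'_i)$ and let $b_i$ be the sequence chosen for $b$. Then $d(a,b)=\lim d(a_i',b_i)\leq\lim d(f_i(a_i'),f_i(b_i))=0$.

Put $v=\lim (f_i(y_i)-x)/r_i$. Since $d(x,f_i(y_i))=d(x_i,y_i)=O(r_i)$, this vector lies in $T_x\HH$ and has the stated length. For $a_i\to a$ we have
$$\cosh d(a_i,y_i)-\cosh d(a_i,x_i)\leq-\langle f_i(a_i),\,f_i(y_i)-x\rangle .$$
Hence the limit $L$ of the quotient in \eqref{fv} satisfies $L\leq-\langle a,v\rangle$. Exchanging $x_i$ and $y_i$ gives a vector $v'\in T_x\HH$, also independent of $a_i$, with $-L\leq-\langle a,v'\rangle$. Thus $\langle a,v+v'\rangle\leq0$ for all $a\in\HH$. Taking $a=x\cosh1+e\sinh1$, with $e$ any unit vector in $T_x\HH$, we get $v'=-v$. So $L=-\langle a,v\rangle$. Uniqueness holds because $\HH$ spans $\mathbb R^{N+1}$.
\end{proof}

If also $d(y_i,z_i)=O(r_i)$ and $\gamma_i\to g$, then \eqref{fv} immediately gives
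\begin{equation}\label{rules}
[x_i,y_i]+[y_i,z_i]=[x_i,z_i],\qquad [\gamma_ix_i,\gamma_iy_i]=g[x_i,y_i].
\end{equation}

Fix points $a^0,\dots,a^N\in\HH$ forming a basis of $\mathbb R^{N+1}$, and sequences $a^j_i\to a^j$. For $\gamma\in\Isom(Y_i)$, $g\in\Isom(\HH)$ and $A\in\so$, put
$$\|\gamma\|=\max_j d(a_i^j,\gamma a_i^j),\qquad \|g\|=\max_j d(a^j,ga^j),\qquad \|A\|_*=\max_j|Aa^j|.$$
Then $\|\gamma^{-1}\|=\|\gamma\|$ and $\|\gamma\gamma'\|\leq\|\gamma\|+\|\gamma'\|$. If $\|\gamma_i\|$ is bounded, then $\gamma_i$ has a limit $g$ and $\|\gamma_i\|\to\|g\|$. The sets $\{\|g\|<\tau\}$ form a neighborhood basis of $1$ in $\Isom(\HH)$, and $\|\cdot\|_*$ is a norm on $\so$.

\begin{Lem}\label{killing}
Let $\gamma_i\in\Isom(Y_i)$ with $\|\gamma_i\|=O(r_i)$. There is a unique $A=A(\gamma_i)\in\so$ such that, whenever $x_i\to x$,
$$d(x_i,\gamma_ix_i)=O(r_i)\quad\text{and}\quad[x_i,\gamma_ix_i]=Ax.$$
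Moreover:

{\rm(3.2.1)} $\|A\|_*=\lim\|\gamma_i\|/r_i$;

{\rm(3.2.2)} if $\|\gamma_i'\|=O(r_i)$, then $A(\gamma_i\gamma_i')=A(\gamma_i)+A(\gamma_i')$;

{\rm(3.2.3)} if $\eta_i\to g$, then $\|\eta_i\gamma_i\eta_i^{-1}\|=O(r_i)$ and $A(\eta_i\gamma_i\eta_i^{-1})=gAg^{-1}$.
\end{Lem}

\begin{proof}
Since $\gamma_i\to1$, we have $s_i=d(x_i,\gamma_ix_i)\to0$. Suppose that $s_i/r_i\to\infty$, and form the unit vector $v=[x_i,\gamma_ix_i]$ at the scale $s_i$. For each $j$,
$$|d(a_i^j,\gamma_ix_i)-d(a_i^j,x_i)|=|d(a_i^j,\gamma_ix_i)-d(\gamma_ia_i^j,\gamma_ix_i)|\leq\|\gamma_i\|=o(s_i).$$
By \eqref{fv}, $\langle a^j,v\rangle=0$ for all $j$, which is impossible. So $s_i=O(r_i)$.

Return to the scale $r_i$, and let also $y_i\to y$. Because $\gamma_i$ is an isometry,
$$\big(\cosh d(\gamma_iy_i,\gamma_ix_i)-\cosh d(\gamma_iy_i,x_i)\big)+\big(\cosh d(x_i,\gamma_iy_i)-\cosh d(x_i,y_i)\big)=0.$$
Dividing by $r_i$ and using \eqref{fv}, we get
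$$\langle y,[x_i,\gamma_ix_i]\rangle+\langle x,[y_i,\gamma_iy_i]\rangle=0.$$
The cases $y_i=a_i^j$ show that $[x_i,\gamma_ix_i]$ depends only on $x$, and is the restriction of a linear map $A$. The general case then says that $A$ is skew.

Statement (3.2.1) follows from the length formula in Lemma \ref{var}. Statement (3.2.2) follows from \eqref{rules}, since $\gamma_i'x_i\to x$. For (3.2.3), apply what we have proved to the sequences $\eta_i^{-1}x_i\to g^{-1}x$, and use \eqref{rules}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $X_i$ be compact $N$-dimensional Alexandrov spaces with curvature $\geq-1$ and
\begin{equation}\label{seq}
\diam(X_i)\leq D,\qquad h(X_i)\geq n-\epsilon_i,\qquad\epsilon_i\to0.
\end{equation}
It suffices to find a closed hyperbolic $N$-manifold $M$ with $d_{GH}(X_i,M)\to0$. Indeed, if Theorem \ref{main} failed, some such sequence would stay a definite distance away from all these manifolds. Let $\Gamma_i$ be the deck group of $\tilde X_i$.

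\subsection{The limit of the universal covers}
In this subsection we prove the following.

\begin{Thm}\label{cover}
There are points $p_i\in\tilde X_i$ such that $(\tilde X_i,p_i)\to(\HH,o)$.
\end{Thm}

We need two lemmas. The first chooses the base point, and is the only place where entropy is used.

\begin{Lem}\label{patterson}
Let $X$ be a compact $N$-dimensional Alexandrov space with curvature $\geq-1$. Suppose that $h(X)>n-\delta$ with $0<\delta<1$, and let $T>0$. Then there are a point $p\in\tilde X$ and a probability measure $\nu$ on a countable subset of $\tilde X\setminus B_T(p)$ such that
\begin{equation}\label{sub}
\int e^{-n(d(x,y)-d(p,y))}\,d\nu(y)\leq e^{\delta(1+d(p,x))}\qquad\text{for all }x\in\tilde X.
\end{equation}
\end{Lem}

\begin{proof}
Let $\mathcal O$ be the orbit of a point $q$ under the deck group. It is $\rho$-separated for some $\rho>0$, and by \eqref{cmp} so are its model points, based at any $x$. Counting separated points in a ball of $\HH$ gives
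$$\#(\mathcal O\cap B_R(x))\leq Ce^{nR},$$
with $C$ independent of $x$ and $R$. On the other hand,
$$\sum_{y\in \mathcal O}e^{-(n-\delta)d(q,y)}=\infty.$$
Otherwise $\#(\mathcal O\cap B_R(q))=O(e^{(n-\delta)R})$, and since balls of a fixed radius about $\mathcal O$ cover $\tilde X$, we would get $h(X)\leq n-\delta$.

For $L>0$ put
$$w(t)=\exp\big(-nt+\delta\min\{t,2L-t\}\big)\leq1,\qquad W(x)=\sum_{y\in \mathcal O}w(d(x,y)).$$
The series converges, because $w(t)\leq e^{2\delta L}e^{-(n+\delta)t}$. The function $\ln W$ is Lipschitz and invariant under the deck group, so $W$ attains its maximum at some point $p$. By monotone convergence, $W(p)\geq W(q)\to\infty$ as $L\to\infty$. The terms of $W(p)$ with $d(p,y)<T$ add up to at most $Ce^{nT}$. So we may fix $L$ such that the remaining terms have sum $W'\geq e^{-\delta}W(p)$. Give each remaining point $y$ the mass $\nu(y)=w(d(p,y))/W'$.

The function $\ln w(t)+nt$ is $\delta$-Lipschitz, so
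$$w(d(p,y))\,e^{-n(d(x,y)-d(p,y))}\leq e^{\delta d(p,x)}\,w(d(x,y)).$$
Summing over $y$ and using $W(x)\leq W(p)\leq e^\delta W'$ gives \eqref{sub}.
\end{proof}

\begin{Lem}\label{energy}
Let $\mu$ be a probability measure on $S^n$ with $\int e^{-nb_\theta(E(1,u))}\,d\mu(\theta)\leq1$ for all $u\in\supp\mu$. Then $\mu=\sigma$.
\end{Lem}

\begin{proof}
By \eqref{bus} and the binomial series, the integrand is the symmetric kernel
$$K(u,\theta)=\big(\cosh1-(u\cdot\theta)\sinh1\big)^{-n}=\sum_{k\geq0}c_k(u\cdot\theta)^k.$$
All $c_k$ are positive, and the convergence is uniform. Put $\lambda=\mu-\sigma$. Using the first identity in \eqref{poisson},
$$\sum_{k\geq0}c_k\Big|\int u^{\otimes k}\,d\lambda(u)\Big|^2=\iint K\,d\lambda\,d\lambda=\iint K\,d\mu\,d\mu-1\leq0.$$
So $\lambda$ annihilates all polynomials, and hence $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Apply Lemma \ref{patterson} to $X_i$ with $\delta=\epsilon_i+1/i$ and $T=i$, to get $p_i$ and $\nu_i$. We use model points based at $p_i$. For each atom $y$ of $\nu_i$, choose a geodesic $c_y$ from $p_i$ to $y$, and put $\theta_i(y)=u(c_y)$. Let $\mu$ be the weak limit of the probability measures $(\theta_i)_*\nu_i$ on $S^n$.

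Let $x_i\in\tilde X_i$ be a bounded sequence, with model points $z_i\to z\in\HH$. Put
$$F_i(y)=e^{-n(d(x_i,y)-d(p_i,y))},\qquad P_i(y)=e^{-nb_{\theta_i(y)}(z)}.$$
By \eqref{cmp}, $d(x_i,y)\leq d\big(z_i,E(d(p_i,y),\theta_i(y))\big)$. Since $d(p_i,y)\geq i$ for every atom, \eqref{bus} and \eqref{sub} give
\begin{equation}\label{FP}
F_i\geq P_i-o(1)\ \text{ uniformly in }y,\qquad\lim\int F_i\,d\nu_i\leq1.
\end{equation}
In particular $\int e^{-nb_\theta(z)}\,d\mu(\theta)\leq1$.

\emph{Step 1: $\mu=\sigma$, and every $z\in\HH$ arises in this way.} If $u\in\supp\mu$, there are atoms $y_i$ with $\theta_i(y_i)\to u$. For any $t\geq0$, the points $x_i=c_{y_i}(t)$ have model points converging to $E(t,u)$. Taking $t=1$, we see that Lemma \ref{energy} applies, so $\mu=\sigma$. Thus $\supp\mu=S^n$, and every point $E(t,u)$ arises.

\emph{Step 2: distances are preserved.} By Step 1 and \eqref{poisson}, $\int P_i\,d\nu_i\to1$. Together with \eqref{FP}, this gives $\int|F_i-P_i|\,d\nu_i\to0$. So, for every continuous $\chi\geq0$ on $S^n$,
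\begin{equation}\label{weak}
\int(\chi\circ\theta_i)\,F_i\,d\nu_i\to\int\chi(\theta)\,e^{-nb_\theta(z)}\,d\sigma(\theta).
\end{equation}
Let $x_i'$ be a second bounded sequence, with corresponding $z'$ and $F_i'$, and put $s=\lim d(x_i,x_i')$. The triangle inequality gives $F_i'\leq e^{nd(x_i,x_i')}F_i$. As $\chi$ is arbitrary in \eqref{weak}, it follows that $e^{-nb_\theta(z')}\leq e^{ns}e^{-nb_\theta(z)}$ for every $\theta$. By the second identity in \eqref{poisson}, $d(z,z')\leq s$. The opposite inequality follows from \eqref{cmp}.

Taking $x_i'=x_i$ shows that $z$ does not depend on the choice of model points. So the assignment $(x_i)\mapsto z$ identifies the ultralimit with $(\HH,o)$.
\end{proof}

\subsection{Discreteness and freeness of the limit group}
Section 3 now applies to $Y_i=\tilde X_i$. Let $G\subset\Isom(\HH)$ be the group of all limits of sequences $\gamma_i\in\Gamma_i$ with $\gamma_ip_i$ bounded. By \eqref{seq}, every point of $\HH$ is within distance $D$ of the orbit $Go$. In particular $\Gamma_i\neq\{1\}$ for most $i$.

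\begin{Prop}\label{discrete}
The group $G$ is discrete.
\end{Prop}

\begin{proof}
Let $r_i=\min\{\|\gamma\|:1\neq\gamma\in\Gamma_i\}>0$. Every $g\neq1$ in $G$ has $\|g\|\geq\lim r_i$, so we may assume that $r_i\to0$. At this scale, put
$$\Lambda=\{A(\gamma_i):\gamma_i\in\Gamma_i,\ \|\gamma_i\|=O(r_i)\}\subset\so.$$
By Lemma \ref{killing}, $\Lambda$ is an additive subgroup, invariant under conjugation by $G$. By (3.2.1) and the choice of $r_i$, it is nonzero and its nonzero elements have $\|A\|_*\geq1$. So $\Lambda$ is a lattice in its span $V$. Let $A_1,\dots,A_k$ be a basis of $\Lambda$, and put
$$\Omega=A_1\wedge\dots\wedge A_k\in\textstyle\bigwedge^k\so.$$
Each element of $G$ acts on $\Lambda$ with determinant $\pm1$, so it sends $\Omega$ to $\pm\Omega$.

We claim that $V=\so$. We have $\Isom(\HH)=QG$, where $Q=\{\varphi:d(o,\varphi o)\leq D\}$ is compact. So the orbit of $\Omega$ under the whole group $\Isom(\HH)$ is bounded. If $B\in\so$ is a symmetric matrix, then $B$ is diagonalizable over $\mathbb R$, and so is its action on $\bigwedge^k\so$. A vector with bounded orbit under $\{e^{tB}\}_{t\in\mathbb R}$ is therefore fixed. Hence $e^{tB}$ fixes $\Omega$ and preserves $V$. These matrices $B$ generate the Lie algebra $\so$, so $V$ is a nonzero ideal. The claim follows by simplicity.

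If $g\in G$ is close enough to $1$, then $\|gA_jg^{-1}-A_j\|_*<1$ for all $j$, and so $gA_jg^{-1}=A_j$. Thus $g$ acts trivially on $\so$. Since $\so$ has trivial center, the adjoint representation is injective near $1$, and $g=1$.
\end{proof}

\begin{Prop}\label{free}
Let $\ell_i=\min\{d(x,\gamma x):x\in\tilde X_i,\ 1\neq\gamma\in\Gamma_i\}$. Then $\lim\ell_i>0$. In particular, $G$ acts freely on $\HH$.
\end{Prop}

\begin{proof}
Suppose that $\ell_i\to0$, and work at the scale $\ell_i$. Choose $\gamma_i\neq1$ and $x_i$ with $d(x_i,\gamma_ix_i)=\ell_i$. After conjugation we may assume that $d(p_i,x_i)\leq D$. Then $x_i\to x$ and $\gamma_i\to g\in G$, where $gx=x$. Let $v$ be the unit vector $[x_i,\gamma_ix_i]$.

\emph{Claim 1: $gv=v$.} Let $y_i$ be a midpoint of $x_i$ and $\gamma_ix_i$. The vectors $[x_i,y_i]$ and $[y_i,\gamma_ix_i]$ have length $1/2$ and sum $v$, so both equal $v/2$. By \eqref{rules},
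$$[y_i,\gamma_iy_i]=[y_i,\gamma_ix_i]+[\gamma_ix_i,\gamma_iy_i]=\tfrac12(v+gv).$$
This vector has length at least $1$, by the definition of $\ell_i$. Hence $gv=v$.

\emph{Claim 2: $\gamma_i$ has finite order for most $i$, and every sequence $\gamma_i^{k_i}$ with $k_i\geq0$ converges to a power of $g$.} Since $G$ is discrete, $g$ has finite order $m$, and there is $\tau>0$ such that $\|g'\|>\tau$ for all $g'\neq1$ in $G$. Put $\eta_i=\gamma_i^m$, so that $\|\eta_i\|\to0$. Suppose that, for most $i$, some positive power of $\eta_i$ has norm $>\tau$. The first such power has norm at most $\tau+\|\eta_i\|$. These powers would converge to an element of $G$ of norm exactly $\tau$, which is impossible. So, for most $i$, all positive powers of $\eta_i$ have norm $\leq\tau$. There are then only finitely many of them, and every sequence of them converges to $1$. The claim follows, because $k_i\bmod m$ is constant for most $i$.

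Now choose $a\in\HH$ with $\langle a,v\rangle<0$, and a sequence $a_i\to a$. Let $k_i\geq 0$ maximize $d(a_i,\gamma_i^kx_i)$ over $k$. By \eqref{rules} and the two claims, $[\gamma_i^{k_i}x_i,\gamma_i^{k_i+1}x_i]=v$. So \eqref{fv} gives
$$0\geq\frac{\cosh d(a_i,\gamma_i^{k_i+1}x_i)-\cosh d(a_i,\gamma_i^{k_i}x_i)}{\ell_i}\to-\langle a,v\rangle>0,$$
a contradiction. Thus $\lim\ell_i>0$. Every $g\neq1$ in $G$ is a limit of nontrivial deck transformations, so it moves each point by at least $\lim\ell_i$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Propositions \ref{discrete} and \ref{free}, $M=\HH/G$ is a hyperbolic $N$-manifold. It is closed, since $Go$ is $D$-dense. If $x_i\to x$ and $y_i\to y$, then
$$\min_{\gamma\in\Gamma_i}d(x_i,\gamma y_i)\to\min_{g\in G}d(x,gy),$$
because the minimizers on the left converge to an element of $G$, and every element of $G$ is a limit. These two minima are the distances in $X_i$ and in $M$.

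Given $\alpha>0$, lift a finite $\alpha$-net of $M$ to $\HH$, approximate the lifts by sequences in $\tilde X_i$, and project to $X_i$. The mutual distances of the resulting points converge to those of the net. For most $i$ these points form a $2\alpha$-net of $X_i$, since any sequence of points of $X_i$ lifts to a bounded sequence in $\tilde X_i$. Hence $d_{GH}(X_i,M)\to0$.
\end{proof}

\end{document}
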